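\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\codim}{\operatorname{codim}}
\renewcommand{\setminus}{\smallsetminus}
\def\card{\#\,}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\LL{\mathbb{L}}
\def\R{\mathbb{R}}
\def\calD{\mathcal{D}}
\def\calG{\mathcal{G}}
\def\calH{\mathcal{H}}
\def\calV{\mathcal{V}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\title{On the span of the matrices of given rank\\ in a large subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

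\begin{document}

\maketitle

\begin{abstract}
Let $\K$ be an arbitrary field and let $n \geq p>r \geq 1$. De Seguins Pazzis gave a sufficient condition for a linear subspace $V$ of $\Mat_{n,p}(\K)$ to be spanned by its rank $r$ matrices, under the assumption $\codim V<n$. We remove this assumption and find the optimal bound for all $n,p,r$ and $\K$. The least codimension of a subspace that is not spanned by its rank $r$ matrices is $\min\bigl(\binom{r+2}{2}-1,\,n(p-r+1)\bigr)$, except that it is $4$ when $(n,p,r)=(3,3,2)$ and $\K$ has a quadratic extension. The proof rests on a Gerstenhaber-type theorem for affine spaces in which a single rank is forbidden.
\end{abstract}

\section{Introduction}

Throughout, $\K$ is an arbitrary field. We write $\Mat_{n,p}(\K)$ for the space of $n \times p$ matrices over $\K$, $\Mat_n(\K)$ for $\Mat_{n,n}(\K)$, and $E_{i,j}$ for the matrix units. Affine subspaces are non-empty. The sets $\calV$ and $P\calV Q$, with $P$ and $Q$ non-singular, are called equivalent, and we freely replace a space with an equivalent one.

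How large must a linear subspace of $\Mat_{n,p}(\K)$, with $n \geq p$, be in order to be spanned by its rank $r$ matrices? For $r=p$, a codimension less than $n$ is enough unless $n=p=\card\K=2$ (see \cite{dSPrank}). For smaller ranks, de Seguins Pazzis proved the following.

\begin{theo}[\cite{dSPrank}]\label{old}
Let $n \geq p>r \geq 1$.
\begin{enumerate}[(a)]
\item A linear subspace $V$ of $\Mat_{n,p}(\K)$ with $\codim V<n$ and $\codim V \leq \binom{r+2}{2}-2$ is spanned by its rank $r$ matrices.
\item An affine subspace of $\Mat_{n,p}(\K)$ whose matrices all have rank greater than $r$ has codimension at least $\binom{r+2}{2}$.
\end{enumerate}
\end{theo}

Part (b) generalizes Gerstenhaber's theorem \cite{Gerstenhaber}. It goes back to Meshulam \cite{Meshulam} for square matrices over $\R$ or an algebraically closed field, and Quinlan \cite{Quinlan} gave an independent proof for arbitrary fields. Later work classified the extremal spaces in (b) when $\card\K>2$ \cite{dSPnonsing,dSPbelow}, and studied affine spaces whose ranks lie in an interval \cite{Rubei}. However, (b) only shows that $V$ is spanned by its matrices of rank \emph{at most} $r$. The assumption $\codim V<n$ is what leads from there to rank exactly $r$, and we know of no earlier result that dispenses with it.

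Denote by $c(n,p,r)$ the least codimension of a linear subspace of $\Mat_{n,p}(\K)$ that is not spanned by its rank $r$ matrices. Our main result determines this number in all cases.

\begin{theo}\label{main}
Let $n \geq p>r \geq 1$. Then
$$c(n,p,r)=\min\left(\binom{r+2}{2}-1,\;n(p-r+1)\right),$$
unless $(n,p,r)=(3,3,2)$ and $\K$ has a quadratic extension, in which case $c(3,3,2)=4$.
\end{theo}

For instance, if $n=p$ is large and $r$ is close to $n/2$, the admissible codimension rises from $n-1$ to about $n^2/8$. The key step is to show that, apart from one square case, the bound in Theorem \ref{old}(b) holds when the rank $r$ alone is forbidden.

\begin{theo}\label{gap}
Let $n \geq p>r \geq 1$. Let $\calV$ be an affine subspace of $\Mat_{n,p}(\K)$ that contains a matrix of rank greater than $r$ but no rank $r$ matrix. Then $\codim\calV \geq \binom{r+2}{2}$, unless $n=p=r+1$, in which case $\codim\calV \geq \binom{n}{2}+1$.
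\end{theo}

We will also obtain two corollaries. The first is a sharp existence statement. The second replaces the assumption $\codim V<n$ with a condition that is obviously necessary when $V \neq \{0\}$.

\begin{cor}\label{exist}
Let $n \geq p>r \geq 1$. The least codimension of an affine subspace of $\Mat_{n,p}(\K)$ with no rank $r$ matrix is $\min\bigl(\binom{r+2}{2},\,n(p-r+1)\bigr)$, with two exceptions: if $\K$ has a quadratic extension, it is $2$ for $(n,p,r)=(2,2,1)$ and $5$ for $(n,p,r)=(3,3,2)$.
\end{cor}

\begin{cor}\label{largefield}
Let $n \geq p>r \geq 1$, with $n \geq r+2$ and $\card\K>r$. Let $V$ be a linear subspace of $\Mat_{n,p}(\K)$ with $\codim V \leq \binom{r+2}{2}-2$. If $V$ contains a matrix of rank at least $r$, then it is spanned by its rank $r$ matrices.
\end{cor}

The square case of Theorem \ref{gap} is a true exception. Let us call an affine subspace of $\Mat_n(\K)$ \emph{gapped} when it contains a non-singular matrix and no matrix of rank $n-1$.

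\begin{theo}\label{square}
Assume that $\K$ is not a prime field with fewer than $\min(n,197)$ elements. Then every gapped subspace of $\Mat_n(\K)$ has dimension at most $\lfloor n^2/2\rfloor$. This value is attained whenever $\K$ has a quadratic extension.
\end{theo}

For $n \leq 4$ we prove this bound over all fields. For $n \geq 5$ we leave it open over the finitely many excluded prime fields. We also do not determine the exact maximum when $n \geq 4$ and $\K$ has no quadratic extension. Theorem \ref{main} and the two corollaries do not depend on these questions.

Several tools come from earlier work. The passage to affine hyperplanes and the cycle argument of Lemma \ref{rankone} are adapted from \cite{dSPrank}, and the restriction to a corner block is Meshulam's \cite{Meshulam}. Inductions along a vector that spans the range of no rank $1$ matrix of the space are used in \cite{dSPrank,dSPnonsing}. We also rely on the affine Flanders theorem and, for large prime fields in Theorem \ref{square}, on a covering theorem of Nagy, Pach and Tomon \cite{NPT}. The main new step is the choice of the vector $x$ in the proof of Proposition \ref{wide}.

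\section{Proving the main theorems}

\subsection{Proof of Theorem \ref{main} and of Corollaries \ref{exist} and \ref{largefield}}\label{reduction}

We deduce these results from Theorem \ref{gap} and the next two statements. The first is the affine version of Flanders's theorem \cite{Flanders}, proved in \cite{dSPaffpres} (see also \cite[Theorem 1.1]{dSPrevisited}).

\begin{theo}\label{flanders}
Let $n \geq p \geq s \geq 0$, and let $\calV$ be an affine subspace of $\Mat_{n,p}(\K)$ whose matrices all have rank at most $s$. Then $\codim\calV \geq n(p-s)$. If equality holds and $(n,p,s,\card\K) \neq (2,2,1,2)$, then $0 \in \calV$.
\end{theo}

The second is proved in Section \ref{smallsection}.

\begin{prop}\label{small}
Let $\calV$ be a gapped subspace of $\Mat_n(\K)$.
\begin{enumerate}[(a)]
\item If $n=2$, then $\dim\calV \leq 2$. In case of equality, $0 \in \calV$, the field $\K$ has a quadratic extension, and every translate of $\calV$ contains a non-singular matrix.
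\item If $n=3$, then $\dim\calV \leq 4$. In case of equality, $\K$ has a quadratic extension.
\item If $n=4$, then $\dim\calV \leq 8$. In case of equality, $0 \in \calV$.
\end{enumerate}
\end{prop}

We begin with three examples of spaces with no rank $r$ matrix.
\begin{itemize}
\item Let $\calH_r$ consist of the $n \times p$ matrices whose upper left block of order $r+1$ is upper triangular with all diagonal entries equal to $1$. Its codimension is $\binom{r+2}{2}$.
\item The matrices whose last $p-r+1$ columns vanish form a linear subspace of codimension $n(p-r+1)$. It is non-zero if $r \geq 2$.
\item Let $\LL$ be a quadratic extension of $\K$. Identifying $\LL^m$ with $\K^{2m}$ turns $\Mat_m(\LL)$ into a subspace $\calG_{2m}$ of $\Mat_{2m}(\K)$ in which all ranks are even. Let $\calG_{2m+1}$ consist of the matrices $\begin{bmatrix} 1 & u \\ 0 & A \end{bmatrix}$ with $u \in \Mat_{1,2m}(\K)$ and $A \in \calG_{2m}$. Then $\calG_n$ is gapped and has dimension $\lfloor n^2/2\rfloor$.
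\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
Write $c$ for the claimed value. If an affine subspace $\calH$ contains neither $0$ nor a rank $r$ matrix, then every rank $r$ matrix of $\Vect\calH$ lies in the translation vector space of $\calH$, which is a hyperplane of $\Vect\calH$. Applied to $\calH_r$ and $\calG_3$, and combined with the second example, this gives $c(n,p,r) \leq c$. (For $r=1$ the minimum is the first term.)

Conversely, suppose that $V$ is not spanned by its rank $r$ matrices. Choose a non-zero linear form $\lambda$ on $V$ that vanishes on all of them, and put $\calH:=\lambda^{-1}\{1\}$. Then $\calH$ contains neither $0$ nor a rank $r$ matrix, and $\codim\calH=\codim V+1$. We must show that $\codim\calH>c$.

If all the matrices of $\calH$ have rank less than $r$, then Theorem \ref{flanders} with $s=r-1 \leq p-2$ gives $\codim\calH>n(p-r+1) \geq c$. Otherwise Theorem \ref{gap} gives $\codim\calH \geq \binom{r+2}{2}>c$, unless $n=p=r+1$.

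In this last case $\calH$ is gapped and $c \leq 2n$. If $n \geq 5$, then $\codim\calH>\binom{n}{2} \geq 2n$. If $n=2$ or $n=4$, then $c$ equals $2$ or $8$ respectively, and Proposition \ref{small} gives $\codim\calH>c$ because $0 \notin \calH$. If $n=3$, the same proposition gives $\codim\calH \geq 5$, and even $\codim\calH \geq 6$ when $\K$ has no quadratic extension.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exist}]
The examples show that the stated values are attained. Let $\calV$ be an affine subspace with no rank $r$ matrix. Theorems \ref{flanders} and \ref{gap} give the lower bound unless $n=p=r+1$ and $\calV$ is gapped. In that case we use Proposition \ref{small} for $n \leq 4$, and the inequality $\binom{n}{2}+1 \geq 2n$ for $n \geq 5$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{largefield}]
Suppose that $V$ is not spanned by its rank $r$ matrices, and take $\lambda$ and $\calH$ as above. By Theorem \ref{gap}, every matrix of $\calH$ has rank less than $r$, and hence so does every $A \in V$ with $\lambda(A) \neq 0$. If $\lambda(A)=0$, choose $M \in \calH$. Each $r \times r$ minor of $M+tA$ is a polynomial in $t$ of degree at most $r$ that vanishes on $\K$. Its coefficient on $t^r$ is therefore zero, whence $\rk A<r$. So $V$ contains no matrix of rank at least $r$.
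\end{proof}

\subsection{Proof of Theorem \ref{gap}}\label{gapsection}

From now on, $V$ denotes the translation vector space of the affine space $\calV$. We identify matrices with linear maps, and we write rank $1$ matrices as $y\psi$, where $y$ is a column and $\psi$ is a row.

\begin{lemma}\label{rankone}
Let $\calV$ be a gapped subspace of $\Mat_n(\K)$ that contains $I_n$. In a suitable basis of $\K^n$, all the rank $1$ matrices of $V$ are strictly upper triangular.
\end{lemma}

\begin{proof}
Call a \emph{cycle} a list $y_1\psi_1,\dots,y_l\psi_l$ of rank $1$ matrices of $V$, with $l \geq 1$, such that $\psi_i y_{i+1} \neq 0$ for all $i$ modulo $l$. Suppose that a cycle exists, and take a shortest one. Then $\psi_i y_j=0$ whenever $j \not\equiv i+1$. After scaling the rows, we may assume that $\psi_i y_{i+1}=1$ for all $i$. Let $Y$ have columns $y_i$ and $\Psi$ have rows $\psi_i$. Then $\Psi Y$ is the permutation matrix of an $l$-cycle, so $\Ker(I_l-\Psi Y)$ is a line. As $\Psi$ maps $\Ker(I_n-Y\Psi)$ isomorphically onto this line, the matrix $I_n-Y\Psi=I_n-\sum_i y_i\psi_i$ of $\calV$ has rank $n-1$. Hence there is no cycle.

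Let $X$ be a non-zero subspace of $\K^n$. Consider the non-zero vectors $y \in X$ such that $y\psi \in V$ for some row $\psi$ that does not vanish on $X$. They do not span $X$. Indeed, if $(y_i)$ were a basis of $X$ made of such vectors, with corresponding rows $\psi_i$, then for each $i$ we would have $\psi_i y_j \neq 0$ for some $j$, and this would produce a cycle. So these vectors lie in a hyperplane of $X$.

Starting from $U_n:=\K^n$, we thus build a complete flag $U_n \supset \dots \supset U_0$ such that $\psi$ vanishes on $U_j$ whenever $y\psi \in V$ and $y \in U_j \setminus U_{j-1}$. A basis adapted to this flag has the required property.
\end{proof}

In particular, some non-zero vector spans the range of no rank $1$ matrix of $V$: in the above basis, any vector with non-zero last coordinate will do. Moreover, if $\calV$ is gapped and $M \in \calV$ is non-singular, then the lemma applies to $M^{-1}\calV$, and taking traces gives
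\begin{equation}\label{trace}
\psi M^{-1}y=0 \quad \text{whenever } y\psi \in V.
\end{equation}

Our inductions use the following construction. Let $\calV$ be an affine subspace of $\Mat_{n,p}(\K)$, let $x \in \K^p \setminus\{0\}$ and let $y \in \calV x \setminus\{0\}$. Each $M \in \calV$ with $Mx=y$ induces a map $\K^p/\K x \to \K^n/\K y$ of rank $\rk M-1$. These maps form an affine space $\calV[x,y]$, which we regard as a subspace of $\Mat_{n-1,p-1}(\K)$. Setting
$$\rho(x,y):=\dim\{N \in V : \; Nx=0 \text{ and } \im N \subset \K y\},$$
we obtain from two applications of the rank theorem that
\begin{equation}\label{pivot}
\dim\calV=\dim Vx+\rho(x,y)+\dim\calV[x,y].
\end{equation}

Suppose that $\calV \subset \Mat_n(\K)$ is gapped and contains $I_n$, with $n \geq 2$, and that $x \neq 0$ spans the range of no rank $1$ matrix of $V$. Then $\calV[x,x]$ is gapped and
\begin{equation}\label{sqpivot}
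\dim\calV=\dim Vx+\dim\calV[x,x] \leq n+\dim\calV[x,x].
\end{equation}
A gapped subspace of $\Mat_1(\K)$ is a point. By induction, every gapped subspace $\calV$ of $\Mat_n(\K)$ satisfies
\begin{equation}\label{crude}
\dim\calV \leq \binom{n+1}{2}-1, \quad \text{that is,} \quad \codim\calV \geq \binom{n}{2}+1.
\end{equation}

With one additional column, there is enough freedom in the choice of $x$ to reach the sharp bound.

\begin{prop}\label{wide}
Let $k \geq 1$, and let $\calV$ be an affine subspace of $\Mat_{k,k+1}(\K)$ that contains a rank $k$ matrix but no rank $k-1$ matrix. Then $\dim\calV \leq \binom{k+1}{2}$, or equivalently $\codim\calV \geq \binom{k+1}{2}$.
\end{prop}

\begin{proof}
We may assume that $J:=\begin{bmatrix} I_k & 0 \end{bmatrix}$ belongs to $\calV$. Let $W$ be the space of all $A \in \Mat_k(\K)$ such that $\begin{bmatrix} A & 0 \end{bmatrix} \in V$. Then $I_k+W$ is gapped, so some $y \in \K^k \setminus\{0\}$ spans the range of no rank $1$ matrix of $W$.

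Consider the space $R:=\{\psi \in \Mat_{1,k+1}(\K) : y\psi \in V\}$. By the choice of $y$, every non-zero row in $R$ has a non-zero last entry. Hence $\dim R \leq 1$, and we can choose $t \in \K$ so that $x:=\begin{bmatrix} y \\ t \end{bmatrix}$ is annihilated by no non-zero row in $R$. Then $Jx=y$ and $\rho(x,y)=0$, and \eqref{pivot} yields
$$\dim\calV \leq k+\dim\calV[x,y].$$
If $k=1$, then $\calV[x,y]$ is a point. Otherwise it satisfies the assumptions with $k-1$ in place of $k$, and its dimension is at most $\binom{k}{2}$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
The case $n=p=r+1$ is \eqref{crude}, so assume that $n \geq r+2$. Let $k$ be the least rank greater than $r$ that occurs in $\calV$. Then $\calV$ contains no rank $k-1$ matrix, and we may assume that it contains $\begin{bmatrix} I_k & 0 \\ 0 & 0 \end{bmatrix}$. Consider an upper left block with at least $k$ rows and $k$ columns. The matrices of $\calV$ that vanish outside this block form an affine space, whose codimension in the block is at most $\codim\calV$.

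If $k \geq r+2$, we take the $k \times k$ block, and \eqref{crude} gives $\codim\calV>\binom{k}{2} \geq \binom{r+2}{2}$. If $k=r+1$, we take the $(k+1) \times k$ block and apply Proposition \ref{wide} to the transposed space.
\end{proof}

\subsection{Proof of Proposition \ref{small}}\label{smallsection}

We assume throughout that $I_n \in \calV$ and that the rank $1$ matrices of $V$ are strictly upper triangular. We denote the standard basis by $(e_1,\dots,e_n)$ and set $U_j:=\Vect(e_1,\dots,e_j)$.

\paragraph{The case $n=2$.}
The bound is \eqref{crude}. If $\dim\calV=2$, then $\calV$ contains a singular matrix by Theorem \ref{old}(b), so $0 \in \calV$ and the non-zero matrices of $\calV$ are non-singular. A non-scalar matrix of $\calV$ then has no eigenvalue in $\K$, so $\K$ has a quadratic extension. Finally, let $B \in \Mat_2(\K)$ be singular. We have $\det(B+A)=\ell(A)+\det A$ for some linear form $\ell$, so $B+A$ is non-singular for any non-zero $A \in \calV \cap \Ker\ell$. This proves (a).

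Note that (a) applies to every affine subspace of $\Mat_2(\K)$ of positive dimension with no rank $1$ matrix, since such a space is gapped.

\paragraph{The case $n=3$.}
Suppose that $\dim\calV \geq 5$, and put $x:=e_3$. By \eqref{sqpivot} and (a), we have $Vx=\K^3$ and $\dim\calV[x,x]=2$. So there are matrices $M \in \calV$ with $Mx=0$, and the maps that they induce on $\K^3/\K x$ form a translate of $\calV[x,x]$. By (a), one of these maps is non-singular. The corresponding matrix $M$ has rank $2$, a contradiction.

Suppose now that $\dim\calV=4$ and that $\K$ has no quadratic extension. In particular, $\K$ is infinite. Let $s \in \K$ and $x:=se_2+e_3$. By (a) we have $\dim\calV[x,x] \leq 1$, so $Vx=\K^3$ by \eqref{sqpivot}. The matrices of $\calV$ that annihilate $x$ therefore form a line $M_1+\K N$, and they all have rank at most $1$. As $\K$ is infinite, $\rk N=1$. Being strictly upper triangular with $Nx=0$, the matrix $N$ is a non-zero multiple of $E_{1,2}-sE_{1,3}$. Taking $s=0$ and $s=1$, we find that $V$ contains $E_{1,2}$ and $E_{1,3}$.

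Write $M \in \calV$ as $\begin{bmatrix} a & u \\ C & B \end{bmatrix}$ with $B \in \Mat_2(\K)$. The row $u$ can be changed at will without leaving $\calV$. If $\rk B=1$, we obtain a rank $2$ matrix by taking $u=0$ when $\begin{bmatrix} C & B \end{bmatrix}$ has rank $2$, and by taking $u$ outside the row space of $B$ otherwise. So the blocks $B$ form an affine space with no rank $1$ matrix, which has dimension at most $1$ by (a). This contradicts $Ve_3=\K^3$, and (b) is proved.

\paragraph{The case $n=4$.}
The bound follows from \eqref{sqpivot} and (b). Assume that $\dim\calV=8$. Let $x \neq 0$ and $y \in \calV x \setminus\{0\}$. The space $\calV[x,y]$ has no rank $2$ element. If some non-singular matrix of $\calV$ maps $x$ to $y$, this space is gapped and has dimension at most $4$. Otherwise its elements have rank at most $1$, and it has dimension at most $3$ by Theorem \ref{flanders}. Hence \eqref{pivot} gives
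\begin{equation}\label{four}
\dim Vx+\rho(x,y) \geq
\begin{cases}
4 & \text{in all cases,} \\
5 & \text{if no non-singular $M \in \calV$ maps $x$ to $y$.}
\end{cases}
\end{equation}
Taking $y=x$, we see that $Vx=\K^4$ whenever $x \neq 0$ spans the range of no rank $1$ matrix of $V$.

\medskip
\noindent\emph{Case 1: $V$ contains a rank $1$ matrix.}
Let $y\psi \in V$ have rank $1$. Choose $x \notin U_3$ with $\psi x \neq 0$. Then $Vx=\K^4$, so $y \in \calV x$. By \eqref{trace}, no non-singular matrix of $\calV$ maps $x$ to $y$, so $\rho(x,y) \geq 1$ by \eqref{four}. Since $\psi x \neq 0$, the space $\{\psi' : y\psi' \in V\}$ has dimension at least $2$. The same result, applied to the transpose of $\calV$, shows that $\{y' : y'\psi \in V\}$ has dimension at least $2$.

All these matrices are strictly upper triangular, which forces $y \in U_2$ and $\psi U_2=\{0\}$. Thus every rank $1$ matrix of $V$ lies in the space $Z$ of all matrices $\begin{bmatrix} 0 & C \\ 0 & 0 \end{bmatrix}$ with $C \in \Mat_2(\K)$. Using the two dimension bounds in turn, we also get $Z \subset V$.

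By \eqref{trace}, every non-singular matrix of $\calV$ now stabilizes $U_2$. If some $M \in \calV$ mapped a vector $x \in U_2$ to a vector $y \notin U_2$, we would have $\rho(x,y)=0$, and \eqref{four} would give $\dim Vx \geq 5$. So $\calV$ consists of the matrices $\begin{bmatrix} A & C \\ 0 & B \end{bmatrix}$ in which $C$ is arbitrary and $(A,B)$ ranges over a $4$-dimensional affine space $\calD$. If one of $A,B$ has rank $1$, then the other is zero, for otherwise a suitable $C$ would give a rank $3$ matrix.

Suppose that $\rk A=1$ for some $(A,B) \in \calD$. Then the first projection of $\calD$ has a fibre reduced to a point, so it is a bijection onto $\Mat_2(\K)$. Hence $B$ is an affine function of $A$ that vanishes at all rank $1$ matrices. These matrices span $\Mat_2(\K)$ affinely, since they span it linearly and $0=E_{1,1}+E_{1,2}-(E_{1,1}+E_{1,2})$. So $B$ is always zero, which contradicts $I_4 \in \calV$. The same argument applies with $A$ and $B$ exchanged.

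Thus neither projection of $\calD$ contains a rank $1$ matrix. By (a), both projections have dimension $2$ and contain $0$, and $\calD$ is their product. Therefore $0 \in \calV$.

\medskip
In the remaining cases, $V$ has no rank $1$ matrix, so $Vx=\K^4$ for all $x \neq 0$. For a subspace $X$ of $\K^4$, denote by $\calV_X$ and $V_X$ the sets of matrices of $\calV$ and $V$ that vanish on $X$. If $X$ is a line, both are spaces of dimension $4$. If $X$ is a hyperplane, then $V_X=\{0\}$.

\medskip
\noindent\emph{Case 2: $V$ has no rank $1$ matrix and $\K=\F_q$.}
We suppose that $0 \notin \calV$ and use a count in the spirit of Delsarte's duality \cite{Delsarte}. Let $S$ be the orthogonal of $V$ for the form $(A,B) \mapsto \tr(AB)$, and let $S_X:=\{N \in S : \im N \subset X\}$. Then $S_X$ is the orthogonal of $V+\{M : MX=\{0\}\}$. Since $\calV=I_4+V$, it follows that
$$\dim V_X=\dim S_X+8-4\dim X, \qquad \calV_X \neq \emptyset \iff S_X \subset \Ker\tr.$$
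Hence $S_X=\{0\}$ for a line, $\dim S_X=\dim V_X$ for a plane, and $\dim S_X=4$ for a hyperplane.

Put $[k]:=(q^k-1)/(q-1)$. Let $a_i$ be the number of rank $i$ matrices in $\calV$, and let $\Sigma$ be the sum of $\card\calV_X$ over all planes $X$. Counting the lines and the planes in the kernels of the matrices of $\calV$ gives
$$(q+1)a_2+[3]a_1=[4]q^4 \quad \text{and} \quad \Sigma=a_2+[3]a_1,$$
whence
\begin{equation}\label{count}
(q+1)\Sigma=[4]q^4+q[3]a_1.
\end{equation}

Let $H$ be a hyperplane. For the $[3]$ planes $X \subset H$, the subspaces $S_X$ of $S_H$ intersect pairwise in $\{0\}$. If $\calV_X \neq \emptyset$, then $\card\calV_X=\card S_X$ and $S_X \subset \Ker\tr$. Therefore
$$\sum_{X \subset H}\card\calV_X \leq [3]-1+\card(S_H \cap \Ker\tr).$$
The last term equals $q^4$ if $\calV_H \neq \emptyset$, and $q^3$ otherwise. As $V_H=\{0\}$ and $0 \notin \calV$, exactly $a_1$ hyperplanes are of the first kind; in particular $a_1 \leq [4]$. Each plane lies in $q+1$ hyperplanes, so summing over $H$ gives
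$$(q+1)\Sigma \leq [4](q^3+q^2+q)+a_1(q^4-q^3).$$
Set $g:=q^4-q^3-q^2-q$, which is positive. Comparison with \eqref{count} yields $[4]\,g \leq a_1(g-q^3)$, which is impossible since $0 \leq a_1 \leq [4]$.

\medskip
\noindent\emph{Case 3: $V$ has no rank $1$ matrix and $\K$ is infinite.}
Fix $x \neq 0$, and put $W:=V_{\K x}$ and $\widehat W:=\Vect\calV_{\K x}$. The matrices of $\calV_{\K x}$ have rank at most $2$. As $\K$ is infinite, so do those of $\widehat W$, and hence the non-zero matrices of $W$ have rank exactly $2$. We will use Flanders's observation that $\widehat W(\Ker N) \subset \im N$ for every $N \in \widehat W$ of rank $2$. (If $N' \in \widehat W$ did not map $\Ker N$ into $\im N$, then $N+tN'$ would have rank at least $3$ for all but finitely many $t$.)

We claim that all the matrices of $\widehat W$ vanish on a common plane $X(x)$ containing $x$. Suppose not. Let $X=\K x+\K x'$ be the kernel of a non-zero matrix of $W$. Then $Y:=\widehat W x'$ is non-zero, and it is contained in the range of every non-zero matrix of $V_X$.

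Pick $y \in Y \setminus\{0\}$. Reduction modulo $y$ embeds $V_X$ into a linear space of maps $\K^4/X \to \K^4/\K y$ of rank at most $1$. The non-zero elements of such a space have either the same range or the same kernel. In the first case $\dim V_X \leq 2$. In the second case $V_X z \subset \K y$ for some $z \notin X$, and then $\dim V_X \leq 1$ because $V_{X+\K z}=\{0\}$. Thus
$$2 \geq \dim V_X=4-\dim Wx' \geq 4-\dim Y \geq 2.$$
So $\dim V_X=2$, and $Wx'=Y$ is the range of every non-zero matrix of $V_X$.

Repeat this with a matrix of $W \setminus V_X$, to get planes $X_1 \neq X$ and $Y_1$. Since $V_X \cap V_{X_1}=\{0\}$, we have $W=V_X \oplus V_{X_1}$. Hence $Y=Wx'=V_{X_1}x' \subset Y_1$, so $Y=Y_1$. The $4$-dimensional space $W$ thus lies in the $6$-dimensional space of maps $\K^4/\K x \to Y$. It must then meet non-trivially the $3$-dimensional subspace of maps with range in $\K y$. This gives a rank $1$ matrix in $V$, and the contradiction proves the claim.

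Now choose $z \notin X(x)$. Evaluation at $z$ is injective on the $4$-dimensional space $V_{X(x)}=V_{\K x}$, so it maps this space onto $\K^4$. Hence some $M \in \calV_{\K x}$ satisfies $Mz=0$, and $M$ vanishes on both $X(x)$ and $X(z)$. If these distinct planes shared a line $D$, we would have $V_{X(x)}=V_D=V_{X(z)}$ by dimension, and this non-zero space would vanish on a hyperplane. So $X(x)+X(z)=\K^4$ and $M=0$.

\medskip
Proposition \ref{small} is proved, and with it Theorem \ref{main} and the two corollaries.

\subsection{Proof of Theorem \ref{square}}

The spaces $\calG_n$ of Section \ref{reduction} show that the bound is attained. Let $\calV$ be a gapped subspace that contains $I_n$.

We first show by induction on $n$ that, in some basis, $V$ contains no non-zero strictly upper triangular matrix. This is clear for $n=1$. For $n \geq 2$, take as first basis vector a vector $x \neq 0$ with $\rho(x,x)=0$, and complete it by lifting a basis of $\K^n/\K x$ that is suitable for $\calV[x,x]$. If $N \in V$ is strictly upper triangular, then $Nx=0$ and $N$ induces zero on $\K^n/\K x$. Hence $\im N \subset \K x$, and $N=0$.

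Let $D \subset \K^n$ be the space of the diagonals of the upper triangular matrices of $V$ in this basis. Then
$$\dim\calV \leq \binom{n}{2}+\dim D.$$
A triangular matrix with exactly one zero on its diagonal has rank $n-1$. It therefore suffices to prove the following statement, in which $\mathbf{1}:=(1,\dots,1)$.

\begin{prop}\label{code}
Let $\K$ be as in Theorem \ref{square}. Let $D$ be a linear subspace of $\K^n$ such that no vector of $\mathbf{1}+D$ has exactly one zero entry. Then $\dim D \leq n/2$.
\end{prop}

This is a problem on covers by hyperplanes, of the kind studied by Szegedy \cite{Szegedy}. For large prime fields we use the following result, in which a cover is called irredundant when none of its members can be omitted.

\begin{theo}[{Nagy, Pach and Tomon \cite[Sections 2 and 4]{NPT}}]\label{cover}
Let $q \geq 5$ be a prime. If $k$ affine hyperplanes form an irredundant cover of $\F_q^m$, and the intersection of their translation vector spaces has codimension $d$, then $q^d \leq (2\lfloor\log_2 q\rfloor)^k$.
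\end{theo}

\begin{proof}[Proof of Proposition \ref{code}]
Assume first that $\card\K \geq n$, or that $\K=\F_q$ for a prime $q \geq 197$. We use induction on $n$. Let $f_1,\dots,f_n$ be the coordinate forms on $D$. We may assume that $f_n \neq 0$. The affine hyperplane $H:=\{f_n=-1\}$ of $D$ is covered by the sets $\{f_j=-1\}$ with $j<n$. Choose a minimal set $J$ of indices for which this remains true, and put $k:=\card J$.

We claim that the forms $f_j$, for $j \in J \cup \{n\}$, span a space of dimension at most $(k+1)/2$. If $J=\{j\}$, then $f_j=f_n$ because $H$ spans $D$. If $k \geq 2$, we have an irredundant cover of $H$ by $k$ affine hyperplanes. This requires $\card\K \leq k<n$, so $\K=\F_q$ with $q \geq 197$. For such a prime, $(2\lfloor\log_2 q\rfloor)^2<q$. By Theorem \ref{cover}, the restrictions to $\Ker f_n$ of the forms $f_j$, $j \in J$, span a space of dimension $d<k/2$. Then $d+1 \leq (k+1)/2$, as claimed.

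The common kernel of these $k+1$ forms, viewed in $\K^{n-k-1}$, satisfies the assumption of the proposition. By induction, $\dim D \leq (k+1)/2+(n-k-1)/2=n/2$.

\medskip
It remains to treat a finite field $\K$ that differs from its prime subfield $\K_0$. Let $h_1,\dots,h_n$ be the images of the standard basis vectors in $Q:=\K^n/D$. Choose $\K_0$-linear hyperplanes $G_1,\dots,G_n$ of $\K$, none of which contains $1$, so that the $\K_0$-dimension of $\sum_j G_jh_j$ is as large as possible. Put $T_i:=\sum_{j \neq i} G_jh_j$.

We have $h_i \notin T_i$. Otherwise $\mathbf{1}+D$ would contain a vector whose $i$-th entry is zero and whose $j$-th entry lies in $1+G_j$, and so is non-zero, for all $j \neq i$. It follows that $G_ih_i \not\subset T_i$. Indeed, if $G_ih_i \subset T_i$, then replacing $G_i$ with another hyperplane $G'_i$ not containing $1$ would enlarge $\sum_j G_jh_j$, because $G_i+G'_i=\K$.

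Let $\Tr : \K \to \K_0$ be the trace, and write $G_j=\{t \in \K : \Tr(g_jt)=0\}$ with $g_j \neq 0$. Every $\K_0$-linear form on $Q$ equals $\Tr \circ\, \ell$ for some $\K$-linear form $\ell$. So for each $i$ there is a $\K$-linear form $\ell_i$ such that $\Tr \circ\, \ell_i$ vanishes on $T_i$ but not on $G_ih_i$. This means that the matrix
$$\Lambda:=\bigl(\ell_i(h_j)/g_j\bigr)_{1 \leq i,j \leq n}$$
has its off-diagonal entries in $\K_0$ and its diagonal entries outside $\K_0$. Let $\Lambda^\sigma$ be its image under the Frobenius automorphism, applied entrywise. Then $\Lambda-\Lambda^\sigma$ is diagonal and non-singular, whence
$$n \leq 2\rk\Lambda \leq 2\dim Q=2(n-\dim D). \qedhere$$
\end{proof}

\noindent Theorem \ref{square} follows, since $\binom{n}{2}+\lfloor n/2\rfloor=\lfloor n^2/2\rfloor$.

\end{document}
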